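\documentclass[aps,prc,preprint,floatfix,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Sch}{\Delta S_{\rm ch}}
\newcommand{\Svis}{\Delta S_{\rm vis}}

\begin{document}
\title{Sharp bounds on entropy production in chemically nonequilibrium\\
quark-gluon plasma for arbitrary flow, viscosity and reaction rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much entropy can be generated by the creation of quarks in a plasma that
initially consists of gluons. Existing values, from a quarter to a third of the final entropy,
refer to particular flows and prescribed quark fugacities. We derive bounds that hold for
arbitrary (3+1) dimensional flows with viscous heating and shock waves, and for any
nonnegative production rates. For ideal gluons, quark creation supplies at most the fraction
$1-(1+21N_f/32)^{-1/4}$ of the final entropy, or 23.8\% for three flavors, whatever the quark
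masses and the order in which the flavors equilibrate. For a general stable equation of state
with one quark fugacity we obtain the best possible upper and lower bounds. The entropy gain of
an ideal fluid is independent of its history if and only if the pressure at fixed energy density
is independent of composition. If the pressure is monotonic in composition, both bounds are
fixed by the equilibrium equations of state of pure glue and of full QCD.
\end{abstract}

\maketitle

\section{Introduction}

The entropy of the matter formed in a relativistic nuclear collision can be inferred from the
hadron multiplicity. To learn about the initial state from it, one has to know how much was
added during the evolution. Viscosity is one source of entropy. Another is chemical: the early
quark-gluon plasma (QGP) is expected to be poor in quarks~\cite{Shu92}, and their creation is
irreversible. This process has long been described by rate equations~\cite{Bir93,Ell00}.

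Vovchenko {\it et al.}~\cite{Vov15} evaluated the chemical entropy for a pure glue initial state.
For massless partons in ideal Bjorken flow, they found that complete equilibration multiplies
the entropy by $(1+21N_f/32)^{1/4}$, where $N_f$ is the number of flavors. About a quarter of
the final entropy is then of chemical origin. Later results are numerical. A (2+1) dimensional
calculation with an equation of state (EoS) interpolated between lattice data gave an increase
of about 30\%~\cite{Vov16}. With another interpolation, Gordeev {\it et al.}~\cite{Gor25} found
that up to a third of the final entropy may be produced. In all three works the quark fugacity
is a prescribed function of proper time. Dynamical quark production has also been combined with
viscous flow~\cite{Nai26,Akb26}, and QCD kinetic theory indicates that it takes place while
viscous effects are still large~\cite{Kur19}. Each of these calculations selects a flow, a rate
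and an EoS. They do not tell us which values of the chemical entropy are possible in general.

In this paper we answer that question. We write the final entropy of the undersaturated plasma
(uQGP) as $S_f=S_0+\Svis+\Sch$, the sum of initial, viscous and chemical parts, and prove
inequalities of the form
\begin{equation}\label{intro}
(\Phi_--1)\,S_0\;\leqslant\;\Sch\;\leqslant\;\left(1-1/\Phi_+\right)S_f\,,
\end{equation}
where the lower bound refers to complete equilibration. The constants depend on thermodynamics
alone. For ideal gluons and quarks with arbitrary masses and independent fugacities, the factor
of Ref.~\cite{Vov15} serves as a universal $\Phi_+$. For a general interacting EoS with one
fugacity we find the optimal $\Phi_+$ and $\Phi_-$. The proofs use a function of state that
grows no faster, or no slower, than a known multiple of the viscous entropy. Such functions are
familiar in control theory as storage functions~\cite{Wil72}. To our knowledge, neither the
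functions constructed here nor the resulting bounds have been given before.

Section~II contains the thermodynamic part of the argument, and Sec.~III specifies the
dynamical assumptions. The bounds are derived in Sec.~IV and evaluated there with published
lattice data. Section~V summarizes the results and their limitations.

\section{Thermodynamics of undersaturated QGP with masses and interactions}

We consider net baryon-free matter and set $\hbar=c=k=1$. Let $n_i$ be the density of quarks
plus antiquarks of flavor $i$, and $\lambda_i=e^{\mu_i/T}$ their fugacity. Gluons are in chemical
equilibrium, except at the end of Sec.~IV\,B. For any EoS,
\begin{equation}\label{first}
T\,ds=d\varepsilon-T\sum_i\ln\lambda_i\,dn_i\,,\qquad
\varepsilon+P=T\Big(s+\sum_i n_i\ln\lambda_i\Big),
\end{equation}
and we assume $\varepsilon+P>0$. A volume $V$ contains the entropy $S=sV$ and the particle
numbers $N_i=n_iV$.

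\subsection{Thermodynamic functions of a massless reference gas}

Our reference system is the ideal massless gas of Ref.~\cite{Vov15}, with separate flavor
fugacities and with the number of gluon states multiplied by a constant $\kappa>0$. Free gluons
have $\kappa=1$. We mark its temperature, fugacities, pressure and energy density by an asterisk.
With $\varphi_k(\lambda)=-{\rm Li}_k(-\lambda)$ one has
\begin{equation}\label{ref}
\varepsilon_*=3P_*=\frac{8\pi^2\kappa}{15}\,\big[F(\lambda^*)\,T_*\big]^4,\qquad
n_i=\frac{12}{\pi^2}\,T_*^3\,\varphi_3(\lambda_i^*)\,,
\end{equation}
where
\begin{equation}\label{F}
F(\lambda)=\bigg[1+\frac{21}{32\kappa}\sum_i\frac{\varphi_4(\lambda_i)}{\varphi_4(1)}\bigg]^{1/4}
\geqslant1\,,\qquad
\Phi\equiv F(1,\ldots,1)=\left(1+\frac{21N_f}{32\kappa}\right)^{1/4}.
\end{equation}
At fixed $n_i$ the entropy density grows from zero to infinity with $T_*$. Every set $(s,n_i)$
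therefore defines a unique reference state. By scale invariance, its fugacities depend only on
the ratios $N_j/S$.

A quarkless gas with the same $\kappa$ and energy density has the same pressure $P_*$ and the
temperature $FT_*$. Let $\Sigma$ be its entropy in the volume $V$. The enthalpy and the
differential $d(\varepsilon_*V)+P_*dV$ are the same for the two gases. Expressing both through
Eq.~(\ref{first}) gives
\begin{equation}\label{Sig}
\Sigma=\frac{S+\sum_iN_i\ln\lambda_i^*}{F(\lambda^*)}\,,\qquad
d\Sigma=\frac{dS+\sum_i\ln\lambda_i^*\,dN_i}{F(\lambda^*)}\,.
\end{equation}
Thus $\Sigma$ depends only on $S$ and $N_i$, and $\Sigma=S$ in the absence of quarks.

Concavity of the entropy implies
$s+\sum_in_i\ln\ell_i\leqslant[\varepsilon_*+P_*(T',\ell)]/T'$ for any trial temperature $T'$
and trial fugacities $\ell_i>0$. The choice $T'=T_*F(\lambda^*)/F(\ell)$ makes
$P_*(T',\ell)=\varepsilon_*/3$ and leads to
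\begin{equation}\label{gibbs}
S+\sum_iN_i\ln\ell_i\leqslant F(\ell)\,\Sigma\,,\qquad\text{in particular}\quad
S\leqslant\Phi\,\Sigma\,.
\end{equation}

\subsection{Massive quarks}

We now compare a wider class of systems with the reference gas. Let the quarks have the
distributions $f_i=[\lambda_i^{-1}e^{E_i(p)/T}+1]^{-1}$, and let $s=s_g+\sum_is_i$ with
\begin{equation}\label{qp}
n_i=\frac{6}{\pi^2}\int dp\,p^2f_i\,,\qquad
s_i=-\frac{6}{\pi^2}\int dp\,p^2\big[f_i\ln f_i+(1-f_i)\ln(1-f_i)\big].
\end{equation}
Apart from Eq.~(\ref{first}), we require only
\begin{equation}\label{class}
E_i(p)\geqslant p\,,\qquad 0\leqslant\frac{dE_i}{dp}\leqslant1\,,\qquad
s_g\geqslant\frac{32\pi^2\kappa}{45}\,T^3 .
\end{equation}
Both $E_i$ and $s_g$ may depend on the state of the medium. The class includes ideal gases with
any quark masses, the plasma phase of the bag model, and consistent quasiparticle models of the
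type introduced in Ref.~\cite{Gor95}.

Take one flavor and vary its dispersion law at fixed $T$ and $n$. Then
$\delta f=-f(1-f)(\delta E-\delta\mu)/T$. The condition $\delta n=0$ and Eq.~(\ref{qp}) give
\begin{equation}\label{var}
\delta\mu=\langle\delta E\rangle\,,\qquad
\delta s=\frac{W}{T^2}\big(\langle E\rangle\langle\delta E\rangle-\langle E\,\delta E\rangle\big).
\end{equation}
The averages are taken with the weight $p^2f(1-f)$, and
$W=(6/\pi^2)\int dp\,p^2f(1-f)\leqslant n$.

We apply this to $E=p+tU(p)$, where $U=E_i-p$ and $t$ runs from 0 to 1. By Eq.~(\ref{class}),
$U$ is nonnegative and nonincreasing in $p$, while $E$ is nondecreasing. Their covariance is
one half of the average of $[E(p)-E(p')][U(p)-U(p')]$ over independent $p$ and $p'$, so it is
not positive. Hence neither $\mu$ nor $s$ decreases with $t$. If a bar denotes massless quarks
at the same $T$ and $n_i$, we have $\bar\lambda_i\leqslant\lambda_i$ and $\bar s_i\leqslant s_i$.

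It follows that the reference gas with the actual $T$ and $n_i$ has an entropy density not
exceeding $s$. The reference state with the actual $s$ and $n_i$ therefore has $T_*\geqslant T$.
When the reference gas is heated at fixed $n_i$, Eq.~(\ref{ref}) gives
$d\ln\lambda=-3(\varphi_3/\varphi_2)\,d\ln T$. The ratio $\varphi_2/\varphi_3=W/n$ is a mean value
of $1-f$, so $1\leqslant\varphi_3/\varphi_2\leqslant1+\lambda$. We arrive at the key inequality
\begin{equation}\label{D}
D_i\equiv\ln\frac{\lambda_i}{\lambda_i^*}
=\ln\frac{\lambda_i}{\bar\lambda_i}+3\int_T^{T_*}\frac{\varphi_3}{\varphi_2}\,\frac{dT'}{T'}
\;\geqslant\;3\ln\frac{T_*}{T}\;\geqslant\;0\,.
\end{equation}
At given entropy and particle numbers, every fugacity is at least as large as in the massless gas.

We also need an upper estimate of $D_i$ for free gluons and $E_i=(p^2+m_i^2)^{1/2}$. In this case
we use $\delta E=\delta m^2/(2E)$ in Eq.~(\ref{var}). The weight becomes $E^2h(E)\,dE$, with
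$h=(p/E)f(1-f)$ for $E>m$ and $h=0$ otherwise. Define $M_k=\int dE\,E^kh$. Since
$h'\geqslant-h/T$, integration by parts gives $2M_1\leqslant M_2/T$, that is,
$\langle1/E\rangle\leqslant1/(2T)$. Both $p/E$ and $f(1-f)$ are log-concave in $E$. For a
log-concave function on $[0,\infty)$ the sequence $M_k/k!$ is log-concave~\cite{Kar61}, and so
$\langle E\rangle\langle1/E\rangle=M_1M_3/M_2^2\leqslant3/2$. Integration over $m^2$ yields
\begin{equation}
\ln\frac{\lambda_i}{\bar\lambda_i}\leqslant\frac{m_i^2}{4T^2}\,,\qquad
s_i-\bar s_i\leqslant\frac{n_im_i^2}{4T^2}\,.
\end{equation}
Heating the reference gas from $T$ to $T_*$ adds the entropy density $\sum_j(s_j-\bar s_j)$.
The gluons alone take $s_g[(T_*/T)^3-1]\geqslant3s_g\ln(T_*/T)$ of it. Consequently,
\begin{equation}\label{Dup}
D_i\leqslant\frac{m_i^2}{4T^2}+(1+\lambda_i)\sum_j\frac{n_j}{s_g}\,\frac{m_j^2}{4T^2}\,.
\end{equation}

\subsection{Equilibration in a box for a general equation of state}

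Here we drop the quasiparticle picture. As in Refs.~\cite{Vov15,Vov16,Gor25}, all flavors share
one fugacity $\lambda$, and their total density is $n$. The function $s(\varepsilon,n)$ is taken
to be smooth for $n>0$ and to tend to the pure glue value $s_{\rm PG}(\varepsilon)>0$ as $n\to0$.
We assume chemical stability: at fixed $\varepsilon$, the quantity
$a=-\ln\lambda=\partial s/\partial n$ strictly decreases with $n$. It vanishes in equilibrium,
where $s=s_{\rm eq}(\varepsilon)$.

A convenient composition variable is $y=n/s$. By Eq.~(\ref{first}),
$1-ay=(\varepsilon+P)/(Ts)>0$. Hence $y$ increases with $n$ at fixed $\varepsilon$, and
\begin{equation}\label{dlns}
d\ln s=\frac{d\varepsilon}{\varepsilon+P}+\frac{a\,dy}{1-ay}\,.
\end{equation}
Let $\hat a(\varepsilon,y)$ equal $a$ below the equilibrium value $y_{\rm eq}(\varepsilon)$ and
zero above it, and put $b=\hat a/(1-\hat ay)$. Equilibration in an isolated rigid box multiplies
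the entropy by
\begin{equation}\label{rho}
\rho(\varepsilon)=\frac{s_{\rm eq}(\varepsilon)}{s_{\rm PG}(\varepsilon)}
=\exp\int_0^\infty b(\varepsilon,y)\,dy\,.
\end{equation}

Now fix a window $\varepsilon_1\leqslant\varepsilon\leqslant\varepsilon_2$. Let $a_+(y)$ and
$a_-(y)$ be the maximum and minimum of $\hat a$ over this window. Both are nonincreasing in $y$,
and $b_\pm=a_\pm/(1-a_\pm y)$ are the maximum and minimum of $b$. We define\footnote{We assume
that the integral of $b_+$ converges at $y=0$. This is so whenever $n$ vanishes as a power of
$\lambda$, since the singularity is then logarithmic.}
\begin{equation}\label{G}
G_\pm(y)=\exp\int_0^yb_\pm(y')\,dy',\qquad \Phi_\pm=G_\pm(\infty)\,,\qquad
\Sigma_\pm=\frac{S}{G_\pm(N/S)}\,.
\end{equation}
Using $S\,dy=dN-y\,dS$, we obtain the analog of Eq.~(\ref{Sig}):
\begin{equation}\label{Sigpm}
d\Sigma_\pm=\frac{dS-a_\pm\,dN}{F_\pm}\,,\qquad F_\pm=(1-a_\pm y)\,G_\pm\,.
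\end{equation}
The definition of $G_\pm$ is equivalent to $dG_\pm=a_\pm\,d(yG_\pm)$. Since $a_\pm$ does not
increase, integration from zero gives $G_\pm-1\geqslant a_\pm yG_\pm$. Therefore
\begin{equation}\label{Fpm}
1\leqslant F_\pm(y)\leqslant G_\pm(y)\,.
\end{equation}

\section{Evolution of undersaturated QGP within dissipative hydrodynamics}

No symmetry of the flow is imposed. The dynamical assumptions are listed below.

\noindent\textit{Equations of motion}\\
We use $\partial_\mu T^{\mu\nu}=0$ together with
\begin{equation}\label{eom}
T^{\mu\nu}=(\varepsilon+P)u^\mu u^\nu-Pg^{\mu\nu}+\Pi^{\mu\nu},\qquad
\partial_\mu(n_iu^\mu)=R_i\,.
\end{equation}
The viscous stress obeys $u_\mu\Pi^{\mu\nu}=0$. The net production rates $R_i$ are arbitrary
locally bounded functions of space and time. Quark diffusion is neglected.

\noindent\textit{Entropy balance}\\
The projection of the conservation law on $u_\nu$, combined with Eq.~(\ref{first}), gives the
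standard relation
\begin{equation}\label{bal}
\partial_\mu(su^\mu)=\frac{Q}{T}-\sum_iR_i\ln\lambda_i\,,\qquad Q=\Pi^{\mu\nu}\partial_\mu u_\nu\,.
\end{equation}
The space-time integrals of the two terms define $\Svis$ and $\Sch$. Unless stated otherwise, we
assume that viscosity heats the fluid, $Q\geqslant0$. This holds in Navier--Stokes theory for any
dependence of the shear and bulk viscosities on temperature and composition.

The proper volume of a fluid element obeys $u^\mu\partial_\mu\ln V=\partial_\mu u^\mu$. With $\tau$
the proper time along its world line, we have
\begin{equation}\label{cell}
dN_i=R_iV\,d\tau\,,\qquad dS=dS_{\rm vis}-\sum_i\ln\lambda_i\,dN_i\,,\qquad
dS_{\rm vis}=\frac{QV}{T}\,d\tau\,.
\end{equation}

\noindent\textit{Shock waves}\\
The flow may be piecewise smooth. At a shock the particle fluxes are continuous and the entropy
flux increases, so the element keeps its $N_i$ and gains entropy. We count this gain in $\Svis$.
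The functions $\Sigma$ and $\Sigma_\pm$ depend only on $S$ and $N_i$. Their jumps are therefore
found by integrating Eqs.~(\ref{Sig}) and (\ref{Sigpm}) with $dN_i=0$ and
$dS=dS_{\rm vis}\geqslant0$, and shocks need no separate treatment below.

\noindent\textit{Initial and freeze-out conditions}\\
Each element starts with $N_i=0$ and is followed to a final hypersurface of arbitrary shape.
The inequalities are first derived for one element. Those with constant coefficients can be
summed over elements, and then hold for the whole fireball or for any bundle of flow lines.

\section{Bounds on the entropy production}

\subsection{Massless partons}

Inserting Eq.~(\ref{cell}) into Eq.~(\ref{Sig}), we get for every system of Sec.~II\,B
\begin{equation}\label{master}
d\Sigma=\frac{dS_{\rm vis}-\sum_iD_i\,dN_i}{F(\lambda^*)}\,.
\end{equation}
For the massless gas $D_i=0$, and the rates drop out. Integration gives, at any time,
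\begin{equation}\label{exact}
S+\sum_iN_i\ln\lambda_i=F(\lambda)\left(S_0+\int\frac{dS_{\rm vis}}{F}\right).
\end{equation}
Without the integral this is the formula of Ref.~\cite{Vov15}. Its validity for any smooth ideal
flow reflects the known decoupling of flow and chemistry at $P=\varepsilon/3$~\cite{Bir93,Ell00}.

The integral shows that the two sources of entropy are not independent. In an equilibrated final
state, a viscous contribution has been amplified by $\Phi/F$, with $F$ taken at the moment of
heating. If $\lambda_i\leqslant1$ throughout, this factor lies between 1 and $\Phi$, and
\begin{equation}\label{massless}
(\Phi-1)\,S_0\leqslant\Sch\leqslant(1-1/\Phi)\,S_f\,.
\end{equation}
The upper limit is reached when all viscous heating precedes quark creation, and the lower limit
when it follows equilibration. For $\kappa=1$ and $N_f=3$ one has $\Phi=(95/32)^{1/4}\simeq1.313$.
The chemical entropy is then at least 31.3\% of the initial entropy and at most 23.8\% of the
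final one.

\subsection{Arbitrary quark masses}

With masses, the flow and the chemistry are coupled and the gain depends on the history.
Suppose that there is no net annihilation, $R_i\geqslant0$. Since $D_i\geqslant0$ and
$F\geqslant1$, Eq.~(\ref{master}) gives $d\Sigma\leqslant dS_{\rm vis}$. Initially $\Sigma=S_0$,
so that $\Sigma_f\leqslant S_0+\Svis$. With Eq.~(\ref{gibbs}) we obtain
\begin{equation}\label{family}
S_f+\sum_iN_i(\tau_f)\ln\ell_i\leqslant F(\ell)\,(S_0+\Svis)\qquad\text{for all }\ell_i>0\,.
\end{equation}
If the final quark numbers are known, the $\ell_i$ can be optimized. The choice $\ell_i=1$ gives
our first main result. {\it For any system obeying Eq.~(\ref{class}), any flow with
$Q\geqslant0$ and any rates $R_i\geqslant0$,}
\begin{equation}\label{main1}
\frac{\Sch}{S_f}\leqslant1-\left(1+\frac{21N_f}{32\kappa}\right)^{-1/4}.
\end{equation}
The final state need not be in equilibrium. The constant cannot be lowered, because the massless
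gas attains it. For free gluons and three flavors it equals 23.8\%. A fraction of one third
requires $\kappa\leqslant63/130$. Within this class of models, such a fraction is possible only
if the gluons somewhere carry less than half of their Stefan--Boltzmann entropy.

\noindent\textit{Annihilation and negative viscous work}\\
The sign conditions can be removed at an explicit cost. Let $X^-=\max(-X,0)$. Keeping only the
positive terms in Eq.~(\ref{master}) and repeating the argument, we find for arbitrary $Q$
and $R_i$
\begin{equation}\label{signed}
\Sch\leqslant(1-1/\Phi)\,S_f+\int d^4x\,\Big(\frac{Q^-}{T}+\sum_iD_iR_i^-\Big).
\end{equation}
This covers second-order hydrodynamics, in which $Q$ may be transiently negative.

The annihilation term cannot be omitted in general. If $N$ quarks of mass $m$ are kept frozen up
to a large volume $V$ and then annihilate, the final entropy exceeds
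$Vs_{\rm PG}(Nm/V)\propto V^{1/4}$. This is the mechanism known from decays of cosmological
relics~\cite{Sch85}. For strange quarks, however, the term is small. Take free gluons,
$m_u=m_d=0$, $m_s=100$~MeV, $T\geqslant156$~MeV and $\lambda_i\leqslant1.2$. Since
$n_s\leqslant12\lambda_sT^3/\pi^2$, Eq.~(\ref{Dup}) gives $D_s<0.15$ and $D_{u,d}<0.05$.
Near equilibrium $N_s\simeq0.05\,S_f$. The annihilation of a tenth of the strange quarks thus
raises the bound on $\Sch/S_f$ by less than $10^{-3}$.

\noindent\textit{Lower bound for an ideal expansion}\\
Consider free gluons and constant masses in a smooth ideal flow with
$\partial_\mu u^\mu\geqslant0$, ending in equilibrium at the temperature $T_f$. Since
$P\leqslant\varepsilon/3$, the product $Vs_{\rm PG}(\varepsilon)\propto V\varepsilon^{3/4}$ does not
decrease. Hence $S_f/S_0\geqslant\rho(\varepsilon_f)$. In equilibrium,
\begin{equation}
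\frac{\partial P}{\partial m_i^2}=-\frac{3}{\pi^2}\int\frac{dp\,p^2f_i}{E_i}
\geqslant-\frac{3}{\pi^2}\int\frac{dp\,p}{e^{p/T}+1}=-\frac{T^2}{4}\,.
\end{equation}
Put $z^2=\sum_im_i^2/T_f^2$ and let $P_0$ be the massless equilibrium pressure, so that
$P\geqslant P_0(T_f)-z^2T_f^4/4$. The minimum of $[\varepsilon+P_0(T)]/T$ over $T$ is the massless
equilibrium entropy density $\Phi s_{\rm PG}(\varepsilon)$. It follows that
$s_{\rm eq}\geqslant\Phi s_{\rm PG}-z^2T_f^3/4$. We also have
$s_{\rm eq}\geqslant4P/T_f\geqslant(19\pi^2/9-z^2)\,T_f^3$ for $N_f=3$. For $z^2<19\pi^2/9$ and
$R_i\geqslant0$, these estimates and Eq.~(\ref{main1}) give
\begin{equation}\label{window}
\Phi\left[1+\frac{z^2}{4\,(19\pi^2/9-z^2)}\right]^{-1}\leqslant\frac{S_f}{S_0}\leqslant\Phi\,.
\end{equation}
With the masses above and $T_f=156$~MeV, the limits are 1.306 and 1.313. The chemical fraction
lies between 23.4\% and 23.8\% for every such flow and every choice of the three rates.

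\noindent\textit{Undersaturated gluons}\\
For smooth ideal flows the upper bound extends to the rate equations of
Refs.~\cite{Bir93,Ell00}, in which free gluons have their own fugacity $\lambda_g\leqslant1$.
We include the gluons in the sums of Eqs.~(\ref{first}), (\ref{Sig}), (\ref{gibbs}) and
(\ref{master}), match $n_g$ in the reference gas, and replace the first term in the square
brackets of Eq.~(\ref{F}) by ${\rm Li}_4(\lambda_g)/\zeta(4)$. As before, $T_*\geqslant T$.
For bosons the integrand of Eq.~(\ref{D}) contains ${\rm Li}_3/{\rm Li}_2\leqslant1$, and
therefore $0\leqslant D_g\leqslant3\ln(T_*/T)\leqslant D_i$. The sum in Eq.~(\ref{master}) becomes
\begin{equation}
D_g\,d\Big(N_g+\sum_iN_i\Big)+\sum_i(D_i-D_g)\,dN_i\,.
\end{equation}
For $\lambda_i\leqslant\lambda_g\leqslant1$, the reactions $gg\leftrightarrow ggg$ and
$gg\leftrightarrow q\bar q$ lower neither the total parton number nor any $N_i$. The sum is then
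nonnegative, and $S_f\leqslant\Phi\,\Sigma(\tau_0)$, where $\tau_0$ is the initial time. For an
initially saturated pure glue plasma this is again $S_f\leqslant\Phi S_0$.

\subsection{General equation of state}

Let the EoS be that of Sec.~II\,C, and let the energy density of the element stay in the window
$[\varepsilon_1,\varepsilon_2]$. Equations (\ref{Sigpm}) and (\ref{cell}) give
\begin{equation}\label{masterpm}
d\Sigma_\pm=\frac{dS_{\rm vis}+(a-a_\pm)\,dN}{F_\pm}\,.
\end{equation}

For the upper bound we assume $R\geqslant0$. Since $a\leqslant a_+$ and $F_+\geqslant1$, we have
$d\Sigma_+\leqslant dS_{\rm vis}$. Hence $S_f/G_+(y_f)\leqslant S_0+\Svis=S_f-\Sch$.

For the lower bound we need only the second law for the reactions, $aR\geqslant0$. If $a>0$, then
$dN\geqslant0$ and $a\geqslant a_-$. If $a\leqslant0$, then $a_-=0$. In both cases
$(a-a_-)\,dN\geqslant0$. Let $y_m$ be the largest value of $y$ on the world line. By
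Eq.~(\ref{Fpm}), $d\Sigma_-\geqslant dS_{\rm vis}/G_-(y_m)$. Integration up to the moment when
$y=y_m$ gives $S\geqslant G_-(y_m)S_0+\Svis$ at that moment. Afterwards $\Sch$ cannot decrease,
and $G_-(y_m)\geqslant G_-(y_f)$.

This proves the second main result. {\it For any flow with $Q\geqslant0$ and any rate with
$R\geqslant0$ and $aR\geqslant0$,}
\begin{equation}\label{main2}
\big[G_-(y_f)-1\big]\,S_0\;\leqslant\;\Sch\;\leqslant\;\big[1-1/G_+(y_f)\big]\,S_f\,.
\end{equation}
One always has $G_+\leqslant\Phi_+$. If the final state is in equilibrium, then $b_-$ vanishes
for $y\geqslant y_f$ and $G_-(y_f)=\Phi_-$. We thus obtain Eq.~(\ref{intro}) with
\begin{equation}\label{Phipm}
\ln\Phi_+=\int_0^\infty dy\,\max_{\varepsilon}\,b(\varepsilon,y)\,,\qquad
\ln\Phi_-=\int_0^\infty dy\,\min_{\varepsilon}\,b(\varepsilon,y)\,.
\end{equation}
A subsequent evolution with $\lambda=1$ leaves $\Sch$ unchanged and does not lower $S$. The window
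therefore has to cover only the nonequilibrium stage.

\noindent\textit{Optimality}\\
Neither constant can be improved for any given EoS. Take a thermally isolated box with a movable
wall and $Q=0$. Moving the wall at $R=0$ changes $\varepsilon$ and conserves $S$ and $y$. Producing
quarks at fixed volume gives $d\ln S=b\,dy$. Divide the interval from 0 to
$\max_\varepsilon y_{\rm eq}$ into small steps. Before each step, move to the $\varepsilon$ that
maximizes $b$ at the end of that step. For the last step, use the $\varepsilon$ that maximizes
$y_{\rm eq}$. The plasma is never oversaturated and ends in equilibrium. The function $b$ is
uniformly continuous away from $y=0$ and is dominated by the integrable $b_+$. As the steps
shrink, $S_f/S_0$ therefore tends to $\Phi_+$. The same construction with minima gives $\Phi_-$.

\noindent\textit{Monotonic pressure}\\
In the undersaturated region, equality of the mixed derivatives in Eq.~(\ref{dlns}) gives
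\begin{equation}\label{maxwell}
\left(\frac{\partial b}{\partial\varepsilon}\right)_y
=-\frac{1}{(\varepsilon+P)^2}\left(\frac{\partial P}{\partial y}\right)_\varepsilon .
\end{equation}
Suppose that quark creation at fixed $\varepsilon$ never lowers the pressure. Then $b$ is
nonincreasing in $\varepsilon$ wherever it is positive. Being continuous and nonnegative, it is
nonincreasing in the whole window. Its extrema lie at the ends, and Eq.~(\ref{rho}) gives
\begin{equation}\label{ends}
\Phi_+=\frac{s_{\rm eq}(\varepsilon_1)}{s_{\rm PG}(\varepsilon_1)}\,,\qquad
\Phi_-=\frac{s_{\rm eq}(\varepsilon_2)}{s_{\rm PG}(\varepsilon_2)}\,.
\end{equation}
If quark creation never raises the pressure, $\varepsilon_1$ and $\varepsilon_2$ are interchanged.
In either case all details of the EoS at $0<\lambda<1$ have dropped out. Both limits are
approached already in an ideal Bjorken expansion from $\varepsilon_2$ to $\varepsilon_1$, by
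creating the quarks at its very beginning or at its very end.

\noindent\textit{Independence of the history}\\
Since the constants are optimal, all smooth ideal histories that end in equilibrium give the same
$S_f/S_0$ exactly when $\Phi_+=\Phi_-$. By Eq.~(\ref{Phipm}) and continuity, this means that $b$
does not depend on $\varepsilon$. By Eq.~(\ref{maxwell}), that is equivalent to $P=P(\varepsilon)$
in the undersaturated region. The agreement between the box and the Bjorken flow noted in
Ref.~\cite{Vov15} thus extends to all histories for this class of EoS and for no other.
The same condition makes the effective bulk pressure of a reacting fluid
vanish~\cite{Gav24,Akb26}.

\subsection{Estimates with lattice data}

Table~\ref{tab} shows $\rho(\varepsilon)$ evaluated from published data. The pure glue values are
taken from Table~1 of Ref.~\cite{Giu17}, with the scale $T_c=270$~MeV used in Ref.~\cite{Vov16}.
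For full QCD we use the pressure parametrization of Ref.~\cite{Baz14} and the relation
$s_{\rm eq}=\min_T[\varepsilon+P_{\rm eq}(T)]/T$. The listed temperatures are rounded positions
of this minimum, and the rounding affects $s_{\rm eq}$ only at second order. Lattice errors and
the ambiguity of $T_c$ are not propagated, so the numbers are indicative.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$\varepsilon$ (GeV/fm$^3$) & $\varepsilon/T_c^4$ & $T_{\rm PG}/T_c$ & $s_{\rm PG}/T_c^3$ &
$T_{\rm eq}$ (MeV) & $P_{\rm eq}/T_{\rm eq}^4$ & $s_{\rm eq}/T_c^3$ & $\rho$ & $1-1/\rho$\\
\hline
40  & 57.3 & 1.900 & 38.2 & 390 & 3.74 & 50.9 & 1.33 & 0.25\\
15  & 21.3 & 1.500 & 17.2 & 310 & 3.18 & 23.3 & 1.36 & 0.26\\
7.3 & 10.5 & 1.278 & 9.51 & 265 & 2.69 & 13.3 & 1.40 & 0.28\\
3.4 & 4.92 & 1.100 & 4.79 & 225 & 2.09 & 7.12 & 1.49 & 0.33\\
\hline
\end{tabular}
\end{center}
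\caption{\label{tab}Entropy densities of pure glue and of (2+1)-flavor QCD at equal energy
density, and their ratio $\rho$.}
\end{table}

Assume that the pressure is monotonic in composition, as it is, for example, in the interpolation
of Ref.~\cite{Akb26}. For matter that equilibrates between 40 and 7.3~GeV/fm$^3$,
Eqs.~(\ref{intro}) and (\ref{ends}) then give $0.33\,S_0\lesssim\Sch\lesssim0.28\,S_f$. In an
ideal flow the chemical fraction is between 25\% and 28\%. It can reach one third only if
nonequilibrium quark creation continues down to about 3~GeV/fm$^3$. This is qualitatively
consistent with the dependence on the equilibration time reported in Ref.~\cite{Gor25}. A direct
comparison with Refs.~\cite{Vov16,Gor25} would require their lattice input and a wider window.

\section{Conclusions and outlook}

We have bounded the entropy generated by quark creation without solving the flow or specifying
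the rates. For free gluons and three flavors, the value found in Ref.~\cite{Vov15} for one special
flow is a universal ceiling of 23.8\% of the final entropy. Transverse expansion, viscous heating,
shocks, quark masses and unequal equilibration times cannot raise it. Net annihilation and
negative viscous work can, but only by the amount given in Eq.~(\ref{signed}). For a general
stable EoS with one fugacity, Eq.~(\ref{Phipm}) gives the optimal constants on both sides. With a
monotonic pressure these are ratios of two equilibrium entropies known from the lattice.

The results have several limitations. They do not bound $\Svis$ itself, and they neglect quark
diffusion and net charges. The monotonicity of the pressure is an assumption about nonequilibrium
states, which equilibrium lattice data do not establish. Section~IV\,C assumes a smooth EoS and
so does not cover the mixed phase of pure gluodynamics.

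Equations (\ref{signed}) and (\ref{main2}) can be checked along each flow line of a simulation,
which makes them a test of the thermodynamic consistency of nonequilibrium models. The optimal
constants for a general interacting EoS with separate light and strange fugacities remain to be
found.

\end{document}
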